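\documentclass[10pt,a4paper]{article}
\usepackage[margin=90pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathpartir}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\der}{\vdash}
\newcommand{\II}{\mathbb{I}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\pabs}[1]{\langle #1\rangle\,}
\newcommand{\NN}{\mathsf{N}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\Path}{\mathsf{Path}}
\newcommand{\Fib}{\mathsf{Fiber}}
\newcommand{\Equiv}{\mathsf{Equiv}}
\newcommand{\isEquiv}{\mathsf{isEquiv}}
\newcommand{\isContr}{\mathsf{isContr}}
\newcommand{\ext}{\mathsf{ext}}
\newcommand{\comp}{\mathsf{comp}}
\newcommand{\Fill}{\mathsf{fill}}
\newcommand{\back}{\mathsf{back}}
\newcommand{\Glue}{\mathsf{Glue}}
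\newcommand{\glue}{\mathsf{glue}}
\newcommand{\ugl}{\mathsf{unglue}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\yo}{\mathbf{y}}

\begin{document}

\title{Glueing along a line: a short constructive proof\\
of the univalence axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  This paper gives a short proof that cubical type theory proves the
  univalence axiom and has a constructive model in cubical sets. The
  proof rests on one statement: in the fibers of the unglueing map,
  formed with paths over an \emph{arbitrary line of types}, every
  partial element can be extended. This is shown by filling one open
  box. Composition for glueing is the first projection of such an
  extension, and univalence comes from the case of a constant line.
\end{abstract}

\tableofcontents

\section{Introduction}

Cohen, Coquand, Huber, and M\"ortberg~\cite{CCHM}, building
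on~\cite{BCH}, showed that Voevodsky's univalence axiom is a theorem
of a type theory which has a model in a constructive meta-theory. Each
type of this theory carries a Kan composition operation, and a type
former $\Glue$ extends a partial type $T$ which is equivalent to a
total type $A$. The difficulty of their result lies in constructing
three things:
\begin{enumerate}
\item a composition operation for $\Glue$ which extends that of $T$;
\item a composition operation for the universe $\U$;
\item for any $t:(A~B:\U)\to\Path~\U~A~B\to\Equiv~A~B$, a proof that
  each $t~A~B$ is an equivalence.
\end{enumerate}
We construct all three from the rules of the theory, and then build
the model. The cubical sets, the notions of fibrant type and
equivalence, the glueing rules, and the universe are those
of~\cite{CCHM}.

The constructive proofs that we know obtain (1) in two stages. They
first compose in $A$, and then bring the result back to the glue type,
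either by correcting it with a second
composition~\cite{CCHM,OP,ABCFHL} or by a retract
argument~\cite{Sattler}. Two stages are needed because a composition
problem lies over a line of types, while the paths in the fiber of an
equivalence stay in a single type.

Our contribution is to let the paths in the fiber run over the line. A
composition problem in a glue type is then already a partial element
of a fiber of $\ugl$, and to solve the problem it is enough to extend
this element. So composition for glueing, and the fact that $\ugl$ is
an equivalence, are two readings of one statement
(Theorem~\ref{thm:main}). The more general fibers need no Kan argument
of their own. They are contractible by two one-line observations which
we need in any case, one for (2) and one for (3). In all,
Sections~\ref{sec:derived} to~\ref{sec:universe} invoke composition,
filling, or transport in five places. They use no result of homotopy
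type theory, not even that being an equivalence is a proposition.

\medskip

Sections~\ref{sec:basic} and~\ref{sec:systems} recall the theory
without glueing. The proof occupies Sections~\ref{sec:derived}
to~\ref{sec:universe}, and Section~\ref{sec:semantics} constructs the
model. Section~\ref{sec:related} says which ideas are borrowed and
compares the proof with earlier ones.

\section{Basic type theory and path types}\label{sec:basic}

The rules in this section and the next are taken from~\cite{CCHM}. We
start from dependent type theory with functions $(x:A)\to B$ and pairs
$(x:A)\times B$, both with $\beta$ and $\eta$, and natural numbers
$\NN$. The sign $=$ always denotes judgmental equality.

Let $\II$ be the free de~Morgan algebra on a discrete infinite set of
names $i,j,k,\dots$, with operations $0$, $1$, $\wedge$, $\vee$, and
$1-r$. A context may declare names, and we shorten $\Gamma,i:\II$ to
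$\Gamma,i$. Substitution of $r$ for $i$ is written $(i/r)$, or $(i0)$
and $(i1)$ at the end points. A type or term in context $\Gamma,i$ is
called a \emph{line}.

We use path types in their dependent form
\cite[Section~9.2]{CCHM}:
\begin{mathpar}
  \inferrule{\Gamma,i\der A\\ \Gamma\der a_0:A(i0)\\
             \Gamma\der a_1:A(i1)}
            {\Gamma\der\Path^i~A~a_0~a_1}
  \and
  \inferrule{\Gamma,i\der t:A}
            {\Gamma\der\pabs i t:\Path^i~A~t(i0)~t(i1)}
  \and
  \inferrule{\Gamma\der p:\Path^i~A~a_0~a_1\\ \Gamma\der r:\II}
            {\Gamma\der p~r:A(i/r)}
\end{mathpar}
The equations are $(\pabs i t)~r=t(i/r)$, $p=\pabs i p~i$, $p~0=a_0$,
and $p~1=a_1$. We drop the superscript if $A$ is independent of $i$.

\section{Systems, composition, and transport}\label{sec:systems}

\subsection{Face formulas and systems}

Face formulas $\varphi,\psi$ form the distributive lattice $\FF$ with
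generators $(i=0)$ and $(i=1)$, subject to
$(i=0)\wedge(i=1)=0_\FF$. Substitution acts through the lattice map
$r\mapsto(r=1)$ from $\II$ to $\FF$ which sends $i$ to $(i=1)$ and
$1-i$ to $(i=0)$. Each formula is a finite join of \emph{faces}, that
is, of consistent conjunctions of generators, and equality in $\FF$ is
decidable.

A context can be restricted to $\Gamma,\varphi$. Elements of $\II$ or
$\FF$ are equal there if they become equal on each face of $\varphi$.
We say that a judgment in $\Gamma,\varphi$ holds \emph{on} $\varphi$,
and we call a term in this context a \emph{partial element}. The
notation $a:A[\varphi\mapsto u]$ means that $a:A$ and that $a=u$ on
$\varphi$.

A judgment which holds on each of $\varphi_1,\dots,\varphi_n$ holds on
their join. Terms (or types) $u_l$ given on $\varphi_l$ and equal on
the overlaps form a \emph{system}
$[\varphi_1\mapsto u_1,\dots,\varphi_n\mapsto u_n]$. It is defined on
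the join and equals $u_l$ on $\varphi_l$. The case $n=0$ is written
$[]$.

Let $\forall i$ be the lattice endomorphism of $\FF$ which sends
$(i=0)$ and $(i=1)$ to $0_\FF$ and fixes the other generators. Then
\begin{equation}\label{eq:forall}
  \forall i.\varphi\text{ is independent of }i,\qquad
  \forall i.\varphi\leqslant\varphi,\qquad
  \forall i.1_\FF=1_\FF,
\end{equation}
and $\forall i$ commutes with substitutions for which $i$ is fresh, as
one checks on generators. It respects equality in restricted contexts,
because $\forall i.(\psi\wedge\varphi)=\psi\wedge\forall i.\varphi$
for $\psi$ independent of $i$.

\subsection{Composition and filling}

The rule for composition is
\begin{mathpar}
  \inferrule{\Gamma,i\der A\\ \Gamma,\varphi,i\der u:A\\
             \Gamma\der u_0:A(i0)[\varphi\mapsto u(i0)]}
            {\Gamma\der\comp^i~A~[\varphi\mapsto u]~u_0:
             A(i1)[\varphi\mapsto u(i1)]}
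\end{mathpar}
and, like every operation of the theory, $\comp$ commutes with
substitution. The case $\varphi=0_\FF$ is \emph{transport}. For the
same data, and for $\Gamma\der u_1:A(i1)$, we define two lines in $A$:
\begin{align*}
  \Fill^i~A~[\varphi\mapsto u]~u_0 &=
    \comp^j~A(i/i\wedge j)~
    [\varphi\mapsto u(i/i\wedge j),\,(i=0)\mapsto u_0]~u_0\\
  \back^i~A~u_1 &= \bigl(\Fill^i~A(i/1-i)~[]~u_1\bigr)(i/1-i)
\end{align*}
The first goes from $u_0$ to $\comp^i~A~[\varphi\mapsto u]~u_0$ and
equals $u$ on $\varphi$. The second ends at $u_1$.

\subsection{Equality judgments for composition}\label{sec:equations}

Let $c=\comp^i~C~[\varphi\mapsto u]~u_0$. For $C=(x:A)\to B$, for
$C=(x:A)\times B$, and for $C=\Path^j~A~a_0~a_1$, we have respectively
\begin{align*}
  c~y &= \comp^i~B(x/v)~[\varphi\mapsto u~v]~(u_0~v(i0)),
      \qquad v=\back^i~A~y,\\
  c &= \bigl(v(i1),\ \comp^i~B(x/v)~[\varphi\mapsto u.2]~u_0.2\bigr),
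      \qquad v=\Fill^i~A~[\varphi\mapsto u.1]~u_0.1,\\
  c &= \pabs j\comp^i~A~[\varphi\mapsto u~j,\,(j=0)\mapsto a_0,\,
      (j=1)\mapsto a_1]~(u_0~j).
\end{align*}
By the $\eta$-rules, each of these formulas gives $u(i1)$ on
$\varphi$. For $C=\NN$, composition commutes with zero and successor.

\section{Derived notions and operations}\label{sec:derived}

\subsection{Contractible types}

Let $\isContr~X=(x:X)\times((y:X)\to\Path~X~x~y)$. An \emph{extension
  operation} for $\Gamma\der X$ assigns to each partial element
$\Gamma,\psi\der u:X$ an element
\[
  \Gamma\der\ext_X~[\psi\mapsto u]:X[\psi\mapsto u].
\]
It must do so also after any substitution into $\Gamma$, and commute
with substitution. Our extension operations are given by formulas
whose hypotheses are stable under substitution, so these two
requirements hold automatically.

\begin{lemma}\label{lem:contr}
  \leavevmode
  \begin{enumerate}
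  \item A contractible type has an extension operation.
  \item If $X$ has an extension operation, then so has $\isContr~X$.
    In particular, $X$ is contractible.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) For $c:\isContr~X$, take
  $\comp^i~X~[\psi\mapsto c.2~u~i]~c.1$.

  (2) Given $c:\isContr~X$ on $\psi$, let $x=\ext_X~[\psi\mapsto c.1]$
  and take
  \[
    \bigl(x,\ \lambda y.\,\pabs i
    \ext_X~[\psi\mapsto c.2~y~i,\,(i=0)\mapsto x,\,(i=1)\mapsto y]\bigr).
  \]
  The system is compatible since, on $\psi$, the path $c.2~y$ goes
  from $c.1=x$ to $y$. On $\psi$ the pair equals $c$ by $\eta$. The
  case $\psi=0_\FF$ gives an element of $\isContr~X$.
\end{proof}

The next lemma lets an end point slide along a line.

\begin{lemma}\label{lem:slide}
  Let $\Gamma,x:X,i\der v:A$ and $\Gamma,x:X\der a:A(i0)$. If one of
  the types
  \[
    (x:X)\times\Path~A(i0)~a~v(i0),\qquad
    (x:X)\times\Path^i~A~a~v(i1)
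  \]
  is contractible, then so is the other.
\end{lemma}
\begin{proof}
  They are the ends $D(j0)$ and $D(j1)$ of the line
  \[
    D=(x:X)\times\Path^i~A(i/i\wedge j)~a~v(i/j).
  \]
  Transport along $\isContr~D$, or along its reverse.
\end{proof}

\subsection{Fibers over a line}

Given $\Gamma,i\der A$, a map $\Gamma\der g:T\to A(i1)$, and a point
$\Gamma\der a:A(i0)$ at the \emph{other} end of the line, we define
\[
  \Fib^i~A~g~a=(x:T)\times\Path^i~A~a~(g~x).
\]
If $A$ is independent of $i$, this is the usual fiber $\Fib~A~g~a$,
and we put
\[
  \isEquiv~g=(y:A)\to\isContr~(\Fib~A~g~y),\qquad
  \Equiv~T~A=(g:T\to A)\times\isEquiv~g.
\]
An equivalence $f$ used as a function stands for $f.1$. The identity
equivalence is
\[
  \id_A=\Bigl(\lambda x.\,x,\ \lambda y.\,\bigl((y,\pabs j y),\
  \lambda w.\,\pabs i(w.2~i,\ \pabs j w.2~(i\wedge j))\bigr)\Bigr).
\]
For a line $\Gamma,i\der A$, any $\Gamma\der f:\Equiv~T~A(i1)$ is the
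end of a line of equivalences:
\begin{equation}\label{eq:line}
  \Gamma,i\der f^A=\back^i~(\Equiv~T~A)~f:\Equiv~T~A,
  \qquad f^A(i1)=f.
\end{equation}

\begin{lemma}\label{lem:fiber}
  If $\Gamma,i\der A$ and $\Gamma\der f:\Equiv~T~A(i1)$, then
  $\Fib^i~A~f~a$ is contractible for every $\Gamma\der a:A(i0)$.
\end{lemma}
\begin{proof}
  Apply Lemma~\ref{lem:slide} with $X=T$ and $v=f^A~x$. The first type
  is a fiber of the equivalence $f^A(i0)$, and the second is
  $\Fib^i~A~f~a$.
\end{proof}

\section{Glueing}\label{sec:glue}

\subsection{Inference rules for glueing}

Given $\Gamma\der A$ and $\Gamma,\varphi\der f:\Equiv~T~A$, there is a
type $\Gamma\der B=\Glue~[\varphi\mapsto(T,f)]~A$ such that $B=T$ on
$\varphi$. Its rules~\cite[Section~6.1]{CCHM} are
\begin{mathpar}
  \inferrule{\Gamma,\varphi\der t:T\\
             \Gamma\der a:A[\varphi\mapsto f~t]}
            {\Gamma\der\glue~[\varphi\mapsto t]~a:B[\varphi\mapsto t]}
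  \and
  \inferrule{\Gamma\der b:B}
            {\Gamma\der\ugl~b:A[\varphi\mapsto f~b]}
\end{mathpar}
with $\ugl~(\glue~[\varphi\mapsto t]~a)=a$ and
$\glue~[\varphi\mapsto b]~(\ugl~b)=b$.

\subsection{The fibers of unglueing}

\begin{theorem}\label{thm:main}
  Let $\Gamma,i\der A$ and $\Gamma,\varphi\der f:\Equiv~T~A(i1)$, and
  let $B=\Glue~[\varphi\mapsto(T,f)]~A(i1)$. For every
  $\Gamma\der a:A(i0)$, the type
  \[
    F=\Fib^i~A~\ugl~a=(x:B)\times\Path^i~A~a~(\ugl~x)
  \]
  has an extension operation.
\end{theorem}
\begin{proof}
  Let $w:F$ be given on $\psi$. On $\varphi$ we have $F=\Fib^i~A~f~a$,
  so Lemmas~\ref{lem:fiber} and~\ref{lem:contr}(1) give
  $\Gamma,\varphi\der z:F[\psi\mapsto w]$. We put
  \begin{align*}
    v &= \Fill^i~A~[\varphi\mapsto z.2~i,\ \psi\mapsto w.2~i]~a,\\
    \ext_F~[\psi\mapsto w] &=
      \bigl(\glue~[\varphi\mapsto z.1]~v(i1),\ \pabs i v\bigr).
  \end{align*}
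  The filling is defined because $z=w$ on $\varphi\wedge\psi$ and both
  paths start at $a$. The $\glue$ term is defined because
  $v(i1)=z.2~1=f~z.1$ on $\varphi$. It unglues to $v(i1)$, and
  $v(i0)=a$, so the pair has type $F$. On $\psi$ the pair is
  \[
    \bigl(\glue~[\varphi\mapsto w.1]~(\ugl~w.1),\ \pabs i w.2~i\bigr)=w.
    \qedhere
  \]
\end{proof}

This proof composes only in types built from $A$ and $T$ by functions,
pairs, and paths. We can therefore use it to \emph{define} composition
in glue types.

\subsection{Composition for glueing}\label{sec:compglue}

Consider a line $\Gamma,i\der B=\Glue~[\varphi\mapsto(T,f)]~A$, in
which all of $\varphi,T,f,A$ may depend on $i$, and a composition
problem
\[
  \Gamma,\psi,i\der b:B,\qquad
  \Gamma\der b_0:B(i0)[\psi\mapsto b(i0)].
\]
On $\delta=\forall i.\varphi$ the whole line $B$ equals $T$,
by~\eqref{eq:forall}, so the answer is prescribed there. We add it to
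the problem:
\[
  \Gamma,\psi\vee\delta,i\der
  b'=[\psi\mapsto b,\ \delta\mapsto\Fill^i~T~[\psi\mapsto b]~b_0]:B.
\]
This system is compatible and $b'(i0)=b_0$. Hence
$(b'(i1),\pabs i\ugl~b')$ is a partial element of
\[
  F=(x:B(i1))\times\Path^i~A~(\ugl~b_0)~(\ugl~x).
\]
Theorem~\ref{thm:main}, for the line $A$ and the equivalence $f(i1)$
on $\varphi(i1)$, lets us define
\begin{equation}\label{eq:compglue}
  \comp^i~B~[\psi\mapsto b]~b_0=
  \bigl(\ext_F~[\psi\vee\delta\mapsto(b'(i1),\pabs i\ugl~b')]\bigr).1.
\end{equation}
The right-hand side equals $b'(i1)$ on $\psi\vee\delta$. So it equals
$b(i1)$ on $\psi$, as the rule for composition requires. If
$\varphi=1_\FF$, then $\delta=1_\FF$ and it equals
$\comp^i~T~[\psi\mapsto b]~b_0$, as the equation $B=T$ requires.

\section{Universe and the univalence axiom}\label{sec:universe}

We add a type $\U$ whose elements are types. It contains $\NN$ and is
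closed under function, pair, path, and glue types.

\subsection{Composition for the universe}

Let $\Gamma,\varphi,i\der E:\U$ and
$\Gamma\der A:\U[\varphi\mapsto E(i0)]$. On $\varphi$,
construction~\eqref{eq:line} gives
$e=(\id_{E(i1)})^E(i0):\Equiv~E(i1)~A$. We define
\begin{equation}\label{eq:compU}
  \comp^i~\U~[\varphi\mapsto E]~A=\Glue~[\varphi\mapsto(E(i1),e)]~A,
\end{equation}
which equals $E(i1)$ on $\varphi$.

\subsection{The univalence axiom}

We now use Theorem~\ref{thm:main} for a constant line.

\begin{corollary}\label{cor:unglue}
  For $B=\Glue~[\varphi\mapsto(T,f)]~A$, the map $\ugl$ is the first
  component of an equivalence $e:(\Equiv~B~A)[\varphi\mapsto f]$.
\end{corollary}
\begin{proof}
  For $y:A$, the type $\isContr~(\Fib~A~\ugl~y)$ has an extension
  operation by Theorem~\ref{thm:main} and Lemma~\ref{lem:contr}(2).
  Take $e=(\lambda x.\,\ugl~x,\ \lambda y.\,\ext~[\varphi\mapsto f.2~y])$.
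\end{proof}

\begin{corollary}\label{cor:contr}
  For $A:\U$, the type $C_A=(X:\U)\times\Equiv~X~A$ has an extension
  operation, and hence is contractible.
\end{corollary}
\begin{proof}
  A partial element $(T,f)$ is extended by the pair $(B,e)$ of
  Corollary~\ref{cor:unglue}.
\end{proof}

\begin{corollary}[Univalence axiom]\label{cor:ua}
  Let $t:(A~B:\U)\to\Path~\U~A~B\to\Equiv~A~B$ be any term. Then
  $t~A~B$ is an equivalence for all $A,B:\U$.
\end{corollary}
\begin{proof}
  Fix $e:\Equiv~A~B$ and let $e_1=t~B~B~(\pabs k B)$. For
  $p:\Path~\U~A~B$, the line
  \[
    v=t~(p~i)~B~(\pabs k p~(i\vee k))\ :\ \Equiv~(p~i)~B
  \]
  goes from $t~A~B~p$ to $e_1$. By Lemma~\ref{lem:slide}, the fiber of
  $t~A~B$ over $e$ is contractible as soon as
  \[
    P=(p:\Path~\U~A~B)\times\Path^i~(\Equiv~(p~i)~B)~e~e_1
  \]
  is. An element of $P$ is a path in $C_B$ split into its two
  components. So, given $(p,q):P$ on $\psi$, we let
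  \[
    z=\ext_{C_B}~[\psi\mapsto(p~i,q~i),\ (i=0)\mapsto(A,e),\
    (i=1)\mapsto(B,e_1)].
  \]
  Then $(\pabs i z.1,\pabs i z.2):P$ extends $(p,q)$, and $P$ is
  contractible by Lemma~\ref{lem:contr}(2).
\end{proof}

\begin{remark*}
  Equations~\eqref{eq:compglue} and~\eqref{eq:compU} take the place of
  the corresponding equations of~\cite{CCHM}. The three corollaries
  use only the typing rule of $\comp$, so they hold with either
  choice. They also hold in the fragment without dependent path types.
  Indeed, for a constant line Lemma~\ref{lem:fiber} is just the
  hypothesis $f.2$. The last step can then be taken
  from~\cite[Theorem~4.7.7]{HoTT}: a fiberwise map is a fiberwise
  equivalence if it induces an equivalence of total spaces. Here the
  total spaces $(X:\U)\times\Path~\U~X~B$ and $C_B$ are both
  contractible.
\end{remark*}

\section{Semantics}\label{sec:semantics}

We work in constructive set theory with a Grothendieck universe of
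\emph{small} sets. By a model we mean a category with
families~\cite{Dybjer} with operations which commute with substitution
and satisfy the rules above. Raw terms are interpreted in it by the
usual method of partial interpretation~\cite{Streicher}. That step is
independent of the formulas chosen for composition, and we do not
repeat it. The model is the one of~\cite{CCHM}, except for the
composition structures on glue types and on the universe.

\subsection{Cubical sets}

The category of cubes has finite sets of names as objects, and a
morphism $J\to I$ is a function from $I$ to the free de~Morgan algebra
on $J$. A \emph{cubical set} is a presheaf on this category. We
identify $\rho\in\Gamma(I)$ with a map $\rho\colon\yo I\to\Gamma$ from
the representable presheaf. The elements of $\II$ and $\FF$ with names
in $I$ form cubical sets $\II$ and $\FF$, and
$\yo I\times\II\cong\yo(I,i)$ for $i\notin I$.

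We use the standard presheaf model~\cite{Hofmann}. A type $A$ over
$\Gamma$ is a presheaf $\rho\mapsto A(\rho)$ on the category of
elements of $\Gamma$, a term is a global section, and substitution
$A\sigma$ is precomposition. This model has dependent functions and
pairs with $\beta$ and $\eta$, and $\NN$ is the constant presheaf. All
of these commute strictly with substitution and preserve smallness.

The context $\Gamma,i$ is $\Gamma\times\II$, and $\Path^i~A~a_0~a_1$
is the subtype of the dependent functions on $\II$ with the given end
points. For $\varphi\colon\Gamma\to\FF$, the context $\Gamma,\varphi$
is the subpresheaf of those $\rho$ with $\varphi\rho=1_\FF$.
Disjunctive normal forms show that a finite join equals $1_\FF$ only
if one of its members does, and that $(r=1)$ equals $1_\FF$ only if
$r=1$. This gives the rules for restricted contexts and systems. For
$\varphi\colon\Gamma\times\II\to\FF$ and $\rho\in\Gamma(I)$, the map
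$\varphi\circ(\rho\times\II)$ is an element of $\FF(I,i)$. Applying
$\forall i$ to it defines $\forall i.\varphi\colon\Gamma\to\FF$, which
satisfies~\eqref{eq:forall} and commutes with substitution.

\subsection{Composition structures}

\begin{definition}
  A \emph{composition structure} on a type $A$ over $\Gamma$ assigns
  to each $\sigma\colon\Delta\times\II\to\Gamma$ with $\Delta=\yo I$,
  and to each $\varphi,u,u_0$ as in the rule for composition in the
  line $A\sigma$, a term as in the conclusion of that rule, naturally
  in $\Delta$. A \emph{fibrant type} is a type together with a
  composition structure.
\end{definition}

Such an operation extends uniquely to a natural one for all cubical
sets $\Delta$: its value at $\rho\in\Delta(I)$ is found by pulling the
problem back along $\rho$. Substitution acts on composition structures
by composing with $\sigma$. So fibrant types interpret $\comp$.
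Conversely, a well-typed formula for composition, built from
operations which commute with substitution, defines a composition
structure, and this structure commutes with substitution too.

In this way the formulas of Section~\ref{sec:equations} make function,
pair, and path types of fibrant types fibrant. Every line in $\NN$ is
constant, so composition in $\NN$ can return $u_0$. A system of
fibrant types on $\varphi_1,\dots,\varphi_n$ has a unique composition
structure extending the given ones. This is because $\yo I\times\II$
is representable, so each $\sigma$ lands in one of the
$\Gamma,\varphi_l$.

\subsection{Semantic glueing}

Let $A$ be a fibrant type over $\Gamma$, let $T$ be one over
$\Gamma,\varphi$, and let $f$ be a term of $\Equiv~T~A$ over
$\Gamma,\varphi$. For $\rho\in\Gamma(I)$, let $G(\rho)$ be the set of
pairs $(t,a)$ of a term $t$ of $T\rho$ over $\yo I,\varphi\rho$ and a
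term $a$ of $A\rho$ over $\yo I$, such that $a=(f\rho)~t$ on
$\varphi\rho$. With restriction given by substitution, $G$ is a type
over $\Gamma$. When $\varphi\rho=1_\FF$, evaluating $t$ at the
identity is a natural bijection $G(\rho)\cong T(\rho)$. Since this
condition is decidable, we can put
\[
  B(\rho)=
  \begin{cases}
    T(\rho)&\text{if }\varphi\rho=1_\FF,\\
    G(\rho)&\text{otherwise,}
  \end{cases}
\]
and transfer the restriction maps of $G$ along the bijections. Then
$B=T$ on $\varphi$ as types. Under $B\cong G$, pairing and the second
projection interpret $\glue$ and $\ugl$ and satisfy their equations.
The construction commutes with substitution, because it uses only the
data pulled back along $\rho$, and it preserves smallness.

Formula~\eqref{eq:compglue} needs composition only in types already
known to be fibrant, so it defines a composition structure on $B$. If
$\sigma$ lands in $\Gamma,\varphi$, then $\varphi\sigma=1_\FF$, and we
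saw in Section~\ref{sec:compglue} that the formula then gives the
composition of $T$. Hence $B=T$ on $\varphi$ \emph{as fibrant types}.

\subsection{Semantic universe}

Let $\U(I)$ be the set of small fibrant types over $\yo I$, with
restriction given by substitution. A small fibrant type $A$ over
$\Gamma$ gives the map $\Gamma\to\U$, $\rho\mapsto A\rho$. We check
that this correspondence, which is natural in $\Gamma$, is bijective.

Given $X\colon\Gamma\to\U$, let $(\El~X)(\rho)$ be the value of
$X\rho$ at the identity, with the restriction maps of $X\rho$. Any
$\sigma\colon\yo I\times\II\to\Gamma$ factors as $\rho\kappa$, where
$\kappa\colon\yo I\times\II\cong\yo(I,i)$ and $\rho\in\Gamma(I,i)$. We
compose along $\sigma$ in $\El~X$ by composing along $\kappa$ in
$X\rho$. Any other factorization $\sigma=\rho'\sigma'$ through a
representable gives the same result: by the Yoneda lemma
$\sigma'=g\kappa$ for a morphism of cubes $g$, so $\rho=\rho'g$ and
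$X\rho=(X\rho')g$. It follows that this operation is natural and that
$(\El~X)\rho=X\rho$ as fibrant types for all $\rho$. These equations
force the definition of $\El~X$, which proves bijectivity.

Terms of $\U$ are thus the same as small fibrant types, and $\U$ is
closed under the type formers. Formula~\eqref{eq:compU} composes only
in a type built from $E$. Its value equals $E(i1)$ on $\varphi$ as a
fibrant type, hence as a term of $\U$. So it defines a composition
structure on $\U$, which we regard as a type over any $\Gamma$ by
substitution. All the rules have now been interpreted.

\begin{theorem}
  Constructively, cubical sets and fibrant types form a model of the
  theory of Sections~\ref{sec:basic} to~\ref{sec:universe}. Its
  universe is fibrant and, by Corollary~\ref{cor:ua}, univalent.
\end{theorem}

\section{Related and future work}\label{sec:related}

Besides the theory and its model, we owe several steps
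to~\cite{CCHM}. Extension operations and their link with
contractibility are in Section~5.1 there. For a constant line, the box
filled in Theorem~\ref{thm:main} is the one in the proof of their
Theorem~9. They also remark that this proof can be made to extend
$f.2$, and that a line of types yields an equivalence by transport of
the identity. They attribute the formulation of univalence in
Corollary~\ref{cor:contr} to Escard\'o, and a semantic form of it is
in~\cite{KL}. In~\cite{CCHM}, composition for glueing is a separate
algorithm. It uses three compositions, an extension in a fiber, and a
lemma that functions preserve composition up to a path.
Section~\ref{sec:compglue} replaces this algorithm.

Adding the filler in $T$ on $\forall i.\varphi$ to the problem is the
realignment idea of Orton and Pitts~\cite[Theorem~6.13]{OP}, also used
in~\cite{ABCFHL}. It removes the preservation lemma. Those proofs
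still compose in $A$ and correct the result, and they treat univalence
by a further argument. The line of path types in Lemma~\ref{lem:slide}
is folklore; a version of it compares dependent and ordinary paths in
the Cubical Agda library. Our use of it in Corollary~\ref{cor:ua} is a
cubical proof of an instance of the characterization of identity types
in~\cite[Section~5.8]{HoTT}. Other short derivations of univalence are
known, such as Licata's retract argument (see
\cite[Appendix~B]{CCHM} and~\cite{OPdec}), but they do not provide
composition for glueing or for the universe. Kraus~\cite{Kraus}
recovers a form of glueing from a universe that is assumed to be
fibrant and univalent.

The closest proof is Sattler's proof of the equivalence extension
property~\cite[Proposition~5.1]{Sattler}; see also
\cite[Proposition~3.2.3]{GSS} and~\cite[Theorem~3.3.3]{ACCRS}. It
already derives fibrancy of the glue type and the equivalence property
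of $\ugl$ from one fact. In our terms, that fact is
Theorem~\ref{thm:main} for a constant line. Fibrancy then takes a
further step: the total space of the fibers is fibrant, being
trivially fibered over $A$, and the glue type is a retract of it. Our
gain over this proof, combined with realignment, is smaller than our
gain over~\cite{CCHM}, and it is exactly the removal of that step. In
its place stands Lemma~\ref{lem:fiber}, which only
combines~\eqref{eq:line} with Lemma~\ref{lem:slide}. We have not found
fibers over a line used for this purpose in the literature.

What is shortened is the proof. We do not claim
that~\eqref{eq:compglue} evaluates faster than the earlier algorithms,
since Lemma~\ref{lem:fiber} composes in compound types, and the proof
has not been checked by machine. We leave two questions open:
\begin{enumerate}
\item Does~\eqref{eq:compglue} unfold to an algorithm which is
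  competitive in an implementation?
\item Is there an equally short version for Cartesian cubical type
  theory~\cite{ABCFHL}, where the connection used in
  Lemma~\ref{lem:slide} is not available?
\end{enumerate}

\end{document}
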